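# Multifractality of individual samples in the extended phase of weighted Erdős–Rényi graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended phase of Erdős–Rényi graphs with Gaussian hopping amplitudes has been found numerically to be multifractal: the disorder-averaged moments of the local density of states diverge above an order $\beta$. Such averages are dominated by rare vertices and do not describe a given vertex of a given sample. We prove that multifractality is present in almost every sample, and we determine its exponents exactly. In the thermodynamic limit, for any mean degree and throughout the extended phase, the local density of states at a fixed vertex is a Hölder function of the energy with exponent exactly $\beta-1$. Its structure functions of order $q\ge1$ have exponent $1+q(\beta-1)$. The return probability decays with exponent $2\beta>2$, although its disorder average is not even integrable in time. The proof rests on a nonperturbative spectral gap for the linearized cavity equation.

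## I. Introduction

Tree-like graphs have long been a testing ground for Anderson localization [1]. Their resolvent obeys a closed recursion [2], and extended states can be shown to exist on them at weak disorder [3]. For the Anderson model on random regular graphs, the extended phase is expected to be fully ergodic in the large-size limit [4].

Erdős–Rényi graphs with random hopping behave differently. Cugliandolo, Schehr, Tarzia and Venturelli [5] found that the distribution of the local density of states (LDoS) in the extended phase has a tail $\rho^{-1-\beta}$. They deduced the fractal dimensions $D_q=(\beta-1)/(q-1)$ for $q>\beta$, and observed that the averaged return probability decays with an exponent close to $\beta-1$. Their evidence was numerical and did not exclude a finite-size effect.

Two later works studied such tails by nonrigorous analytical methods. Baron and Rogers [6] obtained $\beta=2$ for a class of weights that excludes the Gaussian. Vanoni, Kravtsov, Lunkin and Altshuler [7] derived the tail exponents at zero energy on a regular tree. Rigorous results concern the spectral type of unweighted Galton–Watson trees: there is an absolutely continuous component at large mean degree [8], and the averaged spectral measure has one in the whole supercritical regime [9].

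The multifractal exponents of Refs. [5–7] describe rare fluctuations in an ensemble of vertices. In this paper we prove a stronger form of multifractality, which holds with probability one at every vertex. The LDoS of a single sample is a multifractal function of the energy, and its exponents are explicit functions of $\beta$. The return probability of that sample decays with exponent $2\beta$. To our knowledge, these sample-wise exponents have not been obtained before, even heuristically.

Several of our tools have a history. Hyperbolic distances and negative moments of the Green's function were used in Refs. [8,10,11], and the separation of finite and infinite subtrees in Ref. [8]. Current-weighted non-backtracking operators with phases appear in the work of Anantharaman and Sabri [12], and stationary flows on random trees in that of Lyons, Pemantle and Peres [13]. Our equation for $\beta$ is of Kesten's type [14], and our averaging over amplitudes adapts Wegner's estimate [15]. The new steps are a spectral gap that needs no small parameter, and an argument showing that arbitrarily distant resonances fix the regularity at the root.

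Section II defines the model and Sec. III states the results. Section IV bounds the energy derivatives of the resolvent. Section V converts these bounds into regularity, and Sec. VI proves that this regularity is optimal. Section VII treats the return probability, and Sec. VIII lists open questions. Three appendices contain the remaining proofs.

## II. The model

Each pair among $N$ vertices is joined with probability $p/N$, where $p>1$. Each edge carries an independent centered Gaussian amplitude $h$ of variance $1/p$, and $H$ is the resulting symmetric matrix. Another choice of variance only rescales the energy.

As $N\to\infty$, the neighborhood of a uniformly chosen vertex converges to a weighted Galton–Watson tree $\mathcal T$ with root $o$ and Poisson($p$) offspring. Choosing the vertex in the giant component amounts to conditioning $\mathcal T$ to be infinite. All our results concern this limit.

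The operator $H$ on $\mathcal T$ is almost surely essentially self-adjoint. By Lemma A.3 of Ref. [16], it suffices to exhaust $\mathcal T$ by finite connected sets such that the squared amplitudes leaving the set from any one vertex sum to at most a constant. Such sets exist because, for a large constant, the vertices violating the bound form a subcritical process. The spectral measure at the chosen vertex therefore converges in law to the one at $o$ [16].

We call a child *finite* or *infinite* according to its subtree. Let $\gamma$ be the survival probability, and put $p_*=p(1-\gamma)<1$. We use two standard facts [17,18].

1. The infinite and finite children form independent Poisson families of means $p\gamma$ and $p_*$. A finite subtree is a Poisson($p_*$) tree, and its size has an exponential tail. Given survival, the root has exactly one infinite child with probability $p_*$.
2. (Mecke formula.) Inside an average, a sum over the children of a vertex equals $p$ times the contribution of one additional independent child. For finite children the factor is $p_*$.

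We write $\mathbb E$ for the unconditioned average, $\langle\cdot\rangle$ and $\mathbb P_\infty$ for the average and probability given survival, and $\langle\cdot\rangle_{\rm f}$ for the average given extinction.

Let $z=E+i\eta\in\mathbb C_+$, and let $g_x$ be the diagonal resolvent element at $x$ of the subtree $\mathcal T_x$ rooted at $x$. With $w_j=h_j^2$,

$$g_x=-\frac1{U_x},\qquad U_x=z+\Sigma_x,\qquad \Sigma_x=\sum_{j\text{ child of }x}w_jg_j .\tag{1}$$

We set $y_x=\operatorname{Im}g_x$ and $Y_x=\operatorname{Im}U_x$, so that $y_x=|g_x|^2Y_x$. Quantities without an index refer to the root. The LDoS is $\rho(E)=y(E+i0)/\pi$. The finite children act as an energy-dependent potential,

$$V=z+\sum_{j\text{ finite}}w_jg_j .\tag{2}$$

## III. Detecting multifractality in a single sample

We define the *extended phase* $\mathcal E$ as the open set of energies $E_0\ne0$ for which there is $c>0$ such that

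$$\mathbb P_\infty\big(y(z)\ge c\big)\ge c\quad\text{for all }z\in\mathbb C_+\text{ near }E_0 .\tag{3}$$

This is the usual requirement that the typical LDoS does not vanish with $\eta$, imposed locally uniformly in the energy.

The map $\zeta\mapsto-1/(U+h^2\zeta)$ is the Möbius action of the unimodular matrix

$$A(h,U)=\frac1h\begin{pmatrix}0&-1\\ h^2&U\end{pmatrix}.\tag{4}$$

Let $M_n$ be the product of $n$ independent copies of $A(h,V)$, with $h$ independent of $V$. It describes a chain of $n$ vertices decorated with finite trees. For real $E\neq0$, define $s(E)$ and $\beta(E)$ by

$$\Lambda(\sigma,E)=\lim_{n\to\infty}\frac1n\ln\mathbb E\|M_n\|^{2\sigma},\qquad p_*e^{\Lambda(s,E)}=1,\qquad \beta=1+s.\tag{5}$$

Appendix A shows that the solution $s$ is unique, continuous in $E$, and lies in $(0,1/2)$. It also shows that

$$\sum_np_*^n\,\mathbb E\|M_n(z)\|^{2\sigma}\ \begin{cases}\le C&\text{if }\sigma<s(E_0),\ z\text{ near }E_0,\\ =\infty&\text{if }\sigma\ge s(E_0),\ z=E_0.\end{cases}\tag{6}$$

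A function of the energy is characterized by its structure functions [19]. Put $\Delta_\omega^2\rho(E)=\rho(E+\omega)-2\rho(E)+\rho(E-\omega)$. For a compact interval $I\subset\mathcal E$ of positive length and a real, nonzero filter $f\in C_c^\infty(\mathcal E)$, define

$$S_q(\omega)=\int_I|\Delta^2_\omega\rho|^q\,dE,\qquad R_f(t)=\big|\big(f(H)e^{-iHt}\big)_{oo}\big|^2 .\tag{7}$$

The quantity $R_f$ is the energy-filtered return probability. Neither observable involves a disorder average. Let $\beta_I$ and $\beta_f$ be the minima of $\beta$ over $I$ and over the support of $f$.

**Theorem.** *Let $p>1$. Almost surely given survival, the following hold for all $I$ and $f$.*

*(a) The spectral measure at $o$ has no singular part in $\mathcal E$, and $\rho$ is an absolutely continuous function on $I$. It is Hölder continuous on $I$ with every exponent below $\beta_I-1$, and with no exponent above $\beta_I-1$.*

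*(b) For every $q\ge1$,*

$$\liminf_{\omega\to0}\frac{\ln S_q(\omega)}{\ln\omega}=1+q(\beta_I-1).\tag{8}$$

*(c) The return probability satisfies*

$$\limsup_{t\to\infty}\frac{\ln R_f(t)}{\ln t}=-2\beta_f .\tag{9}$$

The law of $\mathcal T$ is unimodular, so these statements hold at all vertices simultaneously. A function with a single scaling exponent would give a result proportional to $q$ in Eq. (8).

Two auxiliary statements complete the picture. The first identifies our $\beta$ with the exponent of Ref. [5]. The second shows that the extended phase exists.

**Proposition 1.** *For $E\in\mathcal E$ and $q>0$, $\langle\rho(E)^q\rangle$ is finite if and only if $q<\beta(E)$.*

**Proposition 2.** *Every compact subset of $(-2,2)\setminus\{0\}$ lies in $\mathcal E$ for all sufficiently large $p$.*

They are proved in Appendices A and C.

## IV. Recursion relations for the resolvent and its derivatives

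Fix $E_0\in\mathcal E$ and $0<\sigma<s(E_0)$. The point $z$ ranges over a small neighborhood of $E_0$ in $\mathbb C_+$, which may depend on $\sigma$. The positive constants $c,C$ may depend on $p,E_0,\sigma$, but not on $z$.

### A. Two elementary tools

The first tool replaces the missing on-site disorder, and needs only $E_0\neq0$. Write the amplitudes at a vertex $x$ of degree $k\ge1$ as $\sqrt u\,e_j$, with $\sum_je_j^2=1$. Given the unweighted tree, $u$ is independent of the $e_j$ and of all other amplitudes, and $pu$ has a $\chi^2_k$ law. The density $f_k$ of $u$ obeys $u^af_k(u)\le Ck^2$ for $1/2\le a\le2$. Substituting $\lambda=E/u$ gives, for any $\varphi\ge0$,

$$\mathbb E_u\big[u^{a-2}\varphi(E/u)\big]\le Ck^2\int\varphi(\lambda)\,d\lambda .\tag{10}$$

By the Schur formula, the diagonal resolvent element at $x$ is $-1/(z+uW)$, where $W$ does not depend on $u$ and $\operatorname{Im}W\ge0$. Note that $|z+uW|\ge u|E/u+W|$.

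For large $L$, the event $|g|>L$ confines $\ln u$ to an interval of length $C/L$, so it has probability at most $C/L$. This holds under each of our three laws. Hence $g$, $V$, $\Sigma$ and the partial sums of $\Sigma$ have bounded moments of every order below one. In particular, $\|A(h,U)\|$ has bounded moments of every order below one whenever $U$ is $z$ plus such a sum, independent of $h$. By Fatou's lemma, a given nonzero energy is almost surely not a pole of $V$.

The second tool is the function $\mathcal D(\zeta)=(1+|\zeta|^2)/\operatorname{Im}\zeta$, whose sublevel sets are compact in $\mathbb C_+$. Let $T$ be a product of matrices (4) with $\operatorname{Im}U\ge0$, and put $\hat\zeta=(\zeta,1)^{\mathsf T}$. Then

$$\mathcal D(T\cdot\zeta)\le\frac{|T\hat\zeta|^2}{\operatorname{Im}\zeta}\le\|T\|^2\mathcal D(\zeta),\qquad |T\hat\zeta|\ge c_K\|T\|\ \text{ if }\mathcal D(\zeta)\le K.\tag{11}$$

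The first inequality holds because no factor decreases the current $\operatorname{Im}(v_1\bar v_2)$ of a vector $v$. It is an equality for real $T$. The last one holds because neither component of $T\hat\zeta$, as a linear function of $\zeta$, vanishes in $\mathbb C_+$.

### B. Negative moments

**Lemma 1.** $\langle\mathcal D(g)^\sigma\rangle\le C$.

*Proof.* Call this average $m$. It is finite because $\mathcal D(g)=(1+|U|^2)/Y$ and $Y\ge\eta$. Follow the unique infinite line of descent to the first vertex with at least two infinite children. Equation (11) gives

$$m\le Z_\sigma\langle\mathcal D(g)^\sigma\rangle_2,\qquad Z_\sigma=(1-p_*)\sum_{n\ge0}p_*^n\,\mathbb E\|M_n\|^{2\sigma}.$$

Here $\langle\cdot\rangle_2$ conditions the root to have at least two infinite children, the first two being labeled 1 and 2.

If $y_2\ge1/L$, then $\mathcal D(g)\le L(1+|U|^2)/w_2$. Otherwise we use $\mathcal D(g)\le\|A\|^2\mathcal D(g_1)$, where $A=A(h_1,U-w_1g_1)$ is independent of $g_1$. Therefore

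$$m\le Z_\sigma\Big[CL^\sigma+m\,\big\langle\|A\|^{2\sigma};\,y_2<1/L\big\rangle_2\Big].$$

First take $L=1/c$, with $c$ from Eq. (3), and let $\sigma\to0$. By Eq. (6) and Hölder's inequality, $Z_\sigma\to1$ uniformly, and the coefficient of $m$ is at most $1-c+o(1)$. Some positive moment of $\mathcal D(g)$ is thus uniformly bounded.

It follows that $\mathbb P_\infty(y<1/L)\to0$ uniformly as $L\to\infty$. For any $\sigma<s(E_0)$, Hölder's inequality then makes the coefficient of $m$ smaller than $1/2$ for large $L$. ∎

We fix $K$ so that the event $\mathcal K=\{\mathcal D(g)\le K\}$ has $\mathbb P_\infty$-probability at least $1/2$.

### C. Stability of the linearized recursion

Let $q_j=w_jy_j/Y$ be the fraction of the current that enters the child $j$. For a function $f$ of an infinite weighted tree, write $f_j=f(\mathcal T_j)$ and define

$$Pf=\sum_{j\text{ infinite}}q_jf_j,\qquad \Pi f=e^{i\phi}Pf,\qquad e^{i\phi}=g^2/|g|^2 .$$

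Put $\xi=g'/y$ and $\xi_2=g''/y$, where primes denote $z$-derivatives. Differentiating Eq. (1) gives

$$(1-\Pi)\xi=e^{i\phi}\frac{V'}Y,\qquad (1-\Pi)\xi_2=e^{i\phi}\frac{V''}Y+\frac{2y}g\,\xi^2 .\tag{12}$$

The spectral representation gives $|\xi|\le1/\eta$, $|\xi_2|\le2/\eta^2$ and $|V''|/Y\le2/\eta^2$.

Since $\sum_jq_j\to1$ as $\eta\to0$, the operator $P$ is marginal. To invert $1-\Pi$ we introduce a weight. Let tildes denote an independent unconditioned tree and an independent edge, and set

$$F(\zeta)=\tilde{\mathbb E}\,\frac{\tilde w\,\operatorname{Im}\zeta\,\operatorname{Im}\tilde\Sigma}{|\tilde U+\tilde w\zeta|^2}\le\frac14 .\tag{13}$$

Appendix B shows that

$$c\le\frac{(1+|\zeta|)^{3/2}F(\zeta)}{\operatorname{Im}\zeta}\le C.\tag{14}$$

We abbreviate $F=F(g)$ and use the norms $\|f\|_a=\langle F|f|^a\rangle^{1/a}$.

The identity $|\tilde U+\tilde wg|=|\tilde U||g||U+\tilde w\tilde g|$ implies

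$$\frac FY\le\tilde{\mathbb E}\,\frac{\tilde w\tilde y}{|U+\tilde w\tilde g|^2}.\tag{15}$$

Let $f\ge0$ vanish on finite trees. We apply the Mecke formula twice, first to extract a child and then to absorb the tilde tree among the other children:

$$\mathbb E[F\,Pf]\le p\,\mathbb E\frac{w_1y_1f_1\,\tilde w\tilde y}{|U+w_1g_1+\tilde w\tilde g|^2}=\mathbb E\frac{w_1y_1f_1\operatorname{Im}\Sigma}{|U+w_1g_1|^2}=\mathbb E[Ff].\tag{16}$$

Together with $\sum_jq_j\le1$, this makes $P$ and $\Pi$ contractions in every norm $\|\cdot\|_a$, $1\le a\le\infty$.

**Lemma 2 (spectral gap).** *For $1<a\le2$ and bounded $f$, $\|f\|_a\le C_a\|(1-\Pi)f\|_a$, uniformly in $z$.*

*Proof.* We start with $a=2$ and any $f$ with $\|f\|_2<\infty$. Equation (16) and $\sum_jq_j\le1$ give

$$\|f\|_2^2-\|Pf\|_2^2\ge\Big\langle F\sum_{j<k}q_jq_k|f_j-f_k|^2\Big\rangle .$$

Keep only the event that the root has exactly two children, both infinite, with $\mathcal T_2\in\mathcal K$, $w_2\in[1,2]$ and $w_1\le1/(1+|g_1|)$. On this event $U$ lies in a fixed compact subset of $\mathbb C_+$. Hence $F\ge c$, $q_2\ge c$ and $q_1\ge cw_1y_1$.

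Averaging over $w_1$ produces a factor $cy_1(1+|g_1|)^{-3/2}$, which is at least $c'F(g_1)$ by Eq. (14). The two subtrees are independent. Jensen's inequality in $\mathcal T_2$ therefore gives

$$\|f\|_2^2-\|Pf\|_2^2\ge c\|f-\bar f\|_2^2,\tag{17}$$

where the constant $\bar f$ is the average of $f$ given $\mathcal K$.

The phase controls this constant. For $0\le r\le1$ we have $|1-re^{i\phi}|\ge y/|g|$, which is at least $c$ on $\mathcal K$. Hence

$$c|\bar f|\le\|(1-\Pi)\bar f\|_2\le\|(1-\Pi)f\|_2+2\|f-\bar f\|_2 .$$

Put $Q=(1+\Pi)/2$. The parallelogram identity and the last two bounds yield

$$\|f\|_2^2-\|Qf\|_2^2=\tfrac12\big(\|f\|_2^2-\|Pf\|_2^2\big)+\tfrac14\|(1-\Pi)f\|_2^2\ge c\|f\|_2^2 .$$

Thus $Q$ is a strict contraction for $a=2$ and a contraction for $a=1$. By Riesz–Thorin interpolation its norm is at most $1-c_a$ for $1<a\le2$. The claim follows from $1-\Pi=2(1-Q)$. ∎

### D. The second derivative

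The source terms in Eq. (12) are estimated in Appendix B:

$$\|V'/Y\|_{1+\sigma}\le C,\qquad \|V''/Y\|_1\le C\eta^{\sigma-1}.\tag{18}$$

Lemma 2 gives $\|\xi\|_{1+\sigma}\le C$. Since $|\xi|\le1/\eta$, we also get $\|\xi^2\|_1\le C\eta^{\sigma-1}$.

The source of the second equation in (12) therefore has $\|\cdot\|_1$ norm at most $C\eta^{\sigma-1}$, and it is bounded by $4/\eta^2$. Interpolating and using Lemma 2 again,

$$\|\xi_2\|_1\le\|\xi_2\|_a\le C_a\,\eta^{(1+\sigma)/a-2}.$$

We may take $a$ arbitrarily close to 1 and $\sigma$ arbitrarily close to $s(E_0)$. Using Eq. (14), we conclude that for every $\sigma<s(E_0)$,

$$\Big\langle\frac{|g''|}{(1+|g|)^{3/2}}+F|\xi|^2\Big\rangle\le C\eta^{\sigma-1}.\tag{19}$$

## V. Regularity of the local density of states

We need a deterministic fact.

**Lemma 3.** *Let $\Phi$ be holomorphic in $\mathbb C_+$, let $J$ be an open interval, and let $0<\sigma<1$. Suppose that $\int_0^\delta\!\int_J\eta^{-\sigma}|\Phi''|\,dE\,d\eta<\infty$. For every compact interval $I\subset J$, $\Phi$ extends to a $\sigma$-Hölder function on $I+i[0,\delta]$. Its boundary value is absolutely continuous on $I$, and $\|\Delta_\omega^2\Phi\|_{L^q(I)}\le C\omega^{\sigma+1/q}$ for all $q\ge1$.*

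*Proof.* The mean value inequality on discs of radius $\eta/2$ gives, on compact subintervals of $J$,

$$\|\Phi''(\cdot+i\eta)\|_{L^q}\le C\eta^{\sigma-2+1/q}$$

for $q=1$ and $q=\infty$, and hence for all intermediate $q$. The case $q=\infty$ gives $|\Phi'|\le C\eta^{\sigma-1}$, and so Hölder continuity. The case $q=1$ shows that $\Phi'(\cdot+i\eta)$ converges in $L^1$. For the last claim, apply $\Delta_\omega^2$ to each term of

$$\Phi(E)=\Phi(E+i\omega)-i\omega\Phi'(E+i\omega)-\int_0^\omega\eta\,\Phi''(E+i\eta)\,d\eta .\qquad∎$$

Consider first the bounded function $\Theta=(g-i)/(g+i)$. Direct differentiation shows that $|\Theta''|$ is at most a constant times the quantity averaged in Eq. (19). Integrate Eq. (19) over $z$, using a slightly larger $\sigma$. Almost surely, for some interval $J$ around $E_0$ and some $\delta>0$,

$$\int_0^\delta\!\!\int_J\eta^{-\sigma}\Big(|\Theta''|+\frac{|g''|}{(1+|g|)^{3/2}}\Big)dE\,d\eta<\infty .\tag{20}$$

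By Lemma 3, $g$ extends continuously to $J$ as a map into the Riemann sphere, and it is locally absolutely continuous there.

Next we exclude the value $g=\infty$. Write $g=-1/(z+uW)$ at the root, as in Sec. IV A. The map $E\mapsto-W(E)/E$ is also locally absolutely continuous into the sphere.

Let $\mathcal Z\subset J$ be the set where $W$ is real or infinite. By Lemma 1 and Fatou's lemma, $\mathcal D(g(E))<\infty$ for almost every $E$, so $\mathcal Z$ has measure zero. Its image under an absolutely continuous map also has measure zero.

If $g(E)=\infty$, then $1/u$ belongs to this image. But the image depends only on $W$, whereas $u$ is independent of $W$ and has a density. Hence $g$ is almost surely finite on all of $J$.

The function $g$ is now locally bounded up to the real axis, so Eq. (20) allows us to apply Lemma 3 to $g$ itself. Covering a compact interval $I\subset\mathcal E$ by finitely many such neighborhoods, we obtain the positive statements of part (a), together with

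$$S_q(\omega)\le C\omega^{1+q\sigma}\qquad\text{for all }q\ge1,\ \sigma<\beta_I-1 .\tag{21}$$

The constant is random but almost surely finite. Countably many neighborhoods and exponents suffice for all $I$. The same conclusions hold for every infinite subtree.

## VI. Understanding the origin of the singularities

A heuristic count, not used in the proof, explains the exponents. A fraction $\Gamma^s$ of the vertices carries a resonance of width below $\Gamma$. About $1/\theta$ vertices receive at least a fraction $\theta$ of the current leaving the root. The most visible resonance of width $\Gamma$ therefore has $\theta\sim\Gamma^s$. It produces a feature of height $\Gamma^s$ and width $\Gamma$ in $\rho$. This contributes $\Gamma^{1+qs}$ to $S_q(\Gamma)$, and $\Gamma^{1+s}$ to the return amplitude at time $1/\Gamma$.

We now prove the corresponding statement.

**Proposition 3.** *Let $E_0\in\mathcal E$ and $s(E_0)<\alpha<1$. Almost surely given survival, $\rho$ is not $\alpha$-Hölder in any neighborhood of $E_0$.*

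Let $\mathcal R=[E_0-\delta,E_0+\delta]+i[0,\delta]$, with its base contained in $\mathcal E$. Using the chordal distance $d$, define

$$X=\sup_{z\ne z'\in\mathcal R}\frac{d(g(z),g(z'))}{|z-z'|^\alpha},\qquad d(\zeta,\zeta')=\frac{|\zeta-\zeta'|}{|\hat\zeta|\,|\hat\zeta'|}.\tag{22}$$

We write $X_x$ for the same quantity in $\mathcal T_x$. For a finite tree, $g$ is rational and $X<\infty$.

By the Plemelj–Privalov theorem [20], the Cauchy transform of a density that is $\alpha$-Hölder near $E_0$ is $\alpha$-Hölder up to the axis near $E_0$. It therefore suffices to show that, for every $\delta$, $X=\infty$ almost surely given survival.

### A. A zero–one law

Put $\Sigma_\infty=\sum_{j\text{ infinite}}w_jg_j=-1/g-V$. By Sec. V, it is finite and continuous on $\mathcal R$. Let $\mathcal C$ be the closed set of real points of $\mathcal R$ near which $\Sigma_\infty$ is not $\alpha$-Hölder.

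If $X<\infty$, every point of $\mathcal C$ is a pole of $V$. However, $\mathcal C$ is independent of $V$, so its smallest point is almost surely not a pole. Thus $\mathcal C$ is almost surely empty on $\{X<\infty\}$.

Given the subtrees, the vectors $(w_j)$ for which $\Sigma_\infty$ is $\alpha$-Hölder form a linear subspace. This subspace has probability zero unless every infinite child has an $\alpha$-Hölder $g_j$. So $X<\infty$ implies, almost surely, that $X_j<\infty$ for every child.

The probability $\pi_0=\mathbb P(X<\infty)$ thus satisfies $1-\gamma\le\pi_0\le e^{-p(1-\pi_0)}$, which forces $\pi_0\in\{1-\gamma,1\}$. We assume $\pi_0=1$ for some $\delta$, and hence for all smaller $\delta$, and derive a contradiction.

### B. Branching forces finite moments

We show that, for every $\kappa\in(0,1)$, this assumption implies $\mathbb EX^\kappa<\infty$ for small $\delta$.

For a vertex $x$ at depth $|x|=n$, let $T_x$ be the product of the matrices (4) along the path from $o$ to $x$, with the side branches included in the potentials. Then $g=T_x\cdot g_x$, and $T_x$ does not depend on $\mathcal T_x$. We first prove that

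$$\mathbb E\sum_{|x|=n}\|T_x(E_0)\|^{-2\kappa}\longrightarrow\infty\qquad(n\to\infty).\tag{23}$$

At $z=E_0$, all $g_x$ are almost surely finite, $y_x>0$ on infinite subtrees, and $P1=1$. Equation (16) remains valid. Applying it to $f$ and $1-f$, for $0\le f\le1$, shows that it is an equality.

Start from the law $F\,d\mathbb P_\infty/\langle F\rangle$ and move repeatedly to a child $j$ with probability $q_j$. The subtrees seen along the resulting path $x_0=o,x_1,\dots$ form a stationary sequence. Denote averages over it by $\mathbb Q$.

The probability of visiting $x$ is

$$\theta_x=\prod_{o<v\le x}q_v=\frac{y_x}{y}\Big|\frac{\partial g}{\partial g_x}\Big|=\frac{\mathcal D(g)\,y_x}{|T_x\hat g_x|^2}.$$

By Eq. (11), $\theta_x\le C_{K'}\|T_x\|^{-2}$ on the event $\mathcal G_x$ that $\mathcal D(g)$ and $\mathcal D(g_x)$ are both at most $K'$. Moreover,

$$\theta_{x_n}^{\kappa-1}\ge(1-\kappa)\ln(1/\theta_{x_n})\ge(1-\kappa)\sum_{k=1}^n(1-q_{x_k}).$$

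By stationarity, the left side of Eq. (23) is at least

$$c_{K'}\,\mathbb Q\big[\theta_{x_n}^{\kappa-1};\mathcal G_{x_n}\big]\ge c_{K'}(1-\kappa)\,n\,\Big(\mathbb Q[1-q_{x_1}]-2\,\mathbb Q(\mathcal D(g)>K')\Big).$$

Branching occurs with positive probability, so the last bracket is positive for large $K'$. This proves Eq. (23).

Now put $\ell_x=\inf_{\mathcal R}\|T_x\|^{-2}\le1$ if no side potential has a pole in $\mathcal R$, and $\ell_x=0$ otherwise. In the first case, $T_x$ is $\alpha$-Hölder on $\mathcal R$ by our assumption. For unimodular matrices $T,T'$,

$$d(T\cdot\zeta,T\cdot\zeta')\ge\|T\|^{-2}d(\zeta,\zeta'),\qquad d(T\cdot\zeta,T'\cdot\zeta)\le\|T'\|\,\|T-T'\|.$$

It follows that $X\ge\ell_xX_x-L_x$, where $\ell_x$ and $L_x<\infty$ do not depend on $\mathcal T_x$.

Fix $X_0$. The events that $x$ is the only vertex at depth $n$ with $X_x>X_0$ are disjoint. On such an event, $L_x\le\ell_xX_0/2$ implies $X\ge\ell_xX_x/2$. For any cutoff $X_1$, independence gives

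$$\mathbb E(X\wedge X_1)^\kappa\ge\Omega\;\mathbb E\big[(X\wedge X_1)^\kappa;\,X>X_0\big],$$

$$\Omega=\mathbb E\sum_{|x|=n}(\ell_x/2)^\kappa\,\mathbf 1\big\{L_x\le\ell_xX_0/2,\ \ X_v\le X_0\text{ for all }v\ne x,\ |v|=n\big\}.$$

Let $X_0\to\infty$ and then $\delta\to0$. By monotone convergence, $\Omega$ tends to $2^{-\kappa}$ times the expression in Eq. (23). We can therefore choose $n$, then $\delta$, then $X_0$, so that $\Omega\ge2$. This gives $\mathbb E(X\wedge X_1)^\kappa\le2X_0^\kappa$ for all $X_1$, and hence $\mathbb EX^\kappa<\infty$.

### C. Finite trees violate this bound

Choose $\kappa<1$ and $\sigma$ with $s(E_0)<\sigma<\kappa\alpha$. For a finite tree, let $\tau(E)=g'/(1+g^2)=|\Theta'|/2$. It satisfies $\int\tau\,dE\le\pi|\mathcal T|$, since $g$ has at most $|\mathcal T|$ poles.

On the real axis $|\Theta|=1$, so $|\Theta(z)|\ge1-2X\eta^\alpha$ in $\mathcal R$. Let $|E-E_0|\le\delta/2$ and $r=\min\{\delta/2,(4X)^{-1/\alpha}\}$. Reflection across the real axis gives $|\Theta|\le2$ on the disc of radius $r$ about $E$. By Cauchy's estimate, $\tau(E)\le1/r$. Therefore

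$$\int_{|E-E_0|\le\delta/2}\langle\tau^{1+\sigma}\rangle_{\rm f}\,dE\le C\big\langle|\mathcal T|(1+X^{\sigma/\alpha})\big\rangle_{\rm f}<\infty,\tag{24}$$

where the last step uses Hölder's inequality and Sec. VI B.

We now bound the integrand from below. Call $x$ *special* if $\mathcal T_x$ is a path of three vertices starting at $x$ whose first edge has $w\le1$. By Appendix A, a special vertex has $\tau_x\ge c$. On this event, the law of the direction $v_x=\hat g_x/|\hat g_x|$ dominates a multiple of the uniform law.

On the real axis, $g'$ is the sum over all vertices of the squared resolvent elements from the root. Distinct special vertices have disjoint subtrees, so the chain rule gives

$$\tau\ge\sum_{x\text{ special}}\tau_x\,|T_xv_x|^{-2}.$$

For a real unimodular matrix $M$, the unit vectors $v$ in an arc of length $\|M\|^{-2}$ satisfy $|Mv|^2\le2\|M\|^{-2}$. The uniform average of $|Mv|^{-2-2\sigma}$ is thus at least $c\|M\|^{2\sigma}$. The Mecke formula now yields

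$$\langle\tau(E)^{1+\sigma}\rangle_{\rm f}\ge c\sum_np_*^n\,\mathbb E\|M_n(E)\|^{2\sigma}.$$

By Eq. (6) and the continuity of $s$, the right side is infinite for all $E$ near $E_0$. This contradicts Eq. (24) and proves Proposition 3. ∎

### D. Consequences for the scaling exponents

Apply Proposition 3 to rational $E_0$ and $\alpha$. Since $s$ is continuous, almost surely $\rho$ fails to be $\alpha$-Hölder on every open interval in $\mathcal E$ on which $\inf s<\alpha$. This completes part (a).

For part (b) we use the Besov embedding $B_{q,\infty}^{\alpha+1/q}\subset C^\alpha$ [21]. For $0<\alpha<1$ and $q\geq1$, it says that $S_q(\omega)\le C\omega^{1+q\alpha}$ makes $\rho$ locally $\alpha$-Hölder in the interior of $I$. That is impossible for $\alpha>\beta_I-1$. Together with Eq. (21), this proves Eq. (8).

## VII. Return probability

By part (a), $R_f(t)=|\widehat{f\rho}(t)|^2$, where the hat now denotes the Fourier transform. Let $\sigma<\beta_f-1$. Equation (21) with $q=1$, the absolute continuity of $\rho$ and the smoothness of $f$ give

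$$\|\Delta_\omega^2(f\rho)\|_{L^1}\le C\omega^{1+\sigma}.$$

For $\omega=\pi/t$, the Fourier transform of $\Delta_\omega^2(f\rho)$ at $t$ equals $-4\widehat{f\rho}(t)$. Hence

$$R_f(t)\le Ct^{-2(1+\sigma)}\qquad\text{for all large }t .$$

Conversely, suppose that the upper limit in Eq. (9) were smaller than $-2\beta_f$. Then $\int|t|^\alpha|\widehat{f\rho}(t)|\,dt$ would be finite for some $\alpha\in(\beta_f-1,1)$, so $f\rho$ would be $\alpha$-Hölder. The same would hold for $\rho$ near a point where $f\ne0$ and $s<\alpha$, contradicting part (a). This proves part (c). ∎

The disorder average behaves very differently. Since $\beta<2$, Plancherel's theorem and Proposition 1 give

$$\int\langle R_f(t)\rangle\,dt=2\pi\int f(E)^2\langle\rho(E)^2\rangle\,dE=\infty .$$

Almost every sample, in contrast, has a return probability that decays faster than $t^{-2}$. The slow averaged decay is therefore not the long-time law at any fixed vertex.

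## VIII. Summary and perspectives

We have shown that the multifractality of weighted Erdős–Rényi graphs survives the thermodynamic limit and is present in each sample. The exponent $\beta$, which sets the threshold for the averaged moments, also fixes three almost sure exponents:

- the Hölder exponent $\beta-1$ of the LDoS;
- the structure-function exponents $1+q(\beta-1)$;
- the relaxation exponent $2\beta$.

The bound $\beta<3/2$ is compatible with the value $\beta\approx1.44$ fitted at $p=2.4$ in Ref. [5]. The larger values fitted there at higher $p$ cannot be the true moment threshold. A plausible explanation is that the relevant structures have density of order $p_*$, which is exponentially small in $p$.

The theorem holds for every $p>1$, but we have proved that $\mathcal E$ is nonempty only for large $p$. We also take $N\to\infty$ first, so we make no claim about eigenvector moments at finite $N$ or about times that grow with $N$. It remains open whether the lower limit in Eq. (8) is a true limit, and what the Hausdorff dimension is of the set of energies with a given pointwise Hölder exponent.

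## Appendix A: The exponent $\beta$

**Existence.** The sequence $\mathbb E\|M_n\|^{2\sigma}$ is submultiplicative, so the limit in Eq. (5) exists and equals the infimum over $n$. By Sec. IV A, $\Lambda$ is finite for $\sigma<1/2$. It is nonnegative and convex in $\sigma$, and it vanishes at $\sigma=0$.

Consider chains without finite side trees and with all $h_i^2\le E^2/4$. Starting from $\zeta=0$, induction gives $|\zeta|\le2/|E|$ and $|E+h_i^2\zeta|\ge|E|/2$ along the chain. Hence $\|M_n\|\ge\prod_i|E/2h_i|$, and

$$e^{\Lambda(\sigma,E)}\ge e^{-p_*}\,\mathbb E\big[|E/2h|^{2\sigma};\,|h|\le|E|/2\big]\longrightarrow\infty\qquad(\sigma\uparrow1/2).$$

So Eq. (5) has a unique solution $s\in(0,1/2)$.

At $\sigma=s$, every term of the series (6) is at least one, and the terms increase with $\sigma$. For $\sigma<s(E_0)$, some term with $n\ge1$ is smaller than $1/2$ at $z=E_0$. By almost sure convergence and uniform integrability, this persists for $z$ near $E_0$. Submultiplicativity then bounds the series uniformly, which proves Eq. (6).

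**Continuity.** Multiplying the energy and all amplitudes by $\lambda$ conjugates $A(h,V)$ by $\operatorname{diag}(1,\lambda)$. Up to this conjugation, $M_n(\lambda E)$ is distributed as $M_n(E)$ with amplitudes of variance $1/(p\lambda^2)$.

The likelihood ratio for this change of variance is a product of $n$ independent factors. Every fixed moment of one factor tends to 1 as $\lambda\to1$, because the sizes of the finite trees have exponential tails. Hölder's inequality gives

$$\Lambda\big((1-\epsilon)\sigma,\lambda E\big)\le(1-\epsilon)\Lambda(\sigma,E)+o(1),$$

with an error that depends only on $\epsilon$ and $\lambda$. Thus $s(\lambda E)\ge(1-\epsilon)s(E)$ for $\lambda$ near 1. Exchanging the two energies proves continuity.

**A short path.** With positive probability, the finite subtrees of a vertex consist of a single path with two vertices. Then

$$V=E-\frac{w_1E}{E^2-w_2},\qquad V'\ge1+\frac{(V-E)^2}{w_1}.$$

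For $w_1\le1$, this gives $V'\ge c(1+V^2)$.

Given $w_1$, we have $|dw_2/dV|=w_1|E|/(V-E)^2$. If $w_1\le\min\{1,|E||V-E|/2\}$, then $w_2\in[E^2/2,3E^2/2]$, where its density is bounded below. Integrating over these $w_1$ shows that the law of $V$ on this event has density at least $c/(1+V^2)$.

For a finite tree, $g=-1/V$ and $\tau=V'/(1+V^2)$. This proves the two properties of special vertices used in Sec. VI C.

**Proof of Proposition 1.** Let $0<\sigma<s$, and let $j$ be the first infinite child. Equation (10) at the root, with $a=1-\sigma$, gives

$$\mathbb E_u|g|^{1+\sigma}\le Ck^2(\operatorname{Im}W)^{-\sigma}\le Ck^2(e_j^2y_j)^{-\sigma}.$$

The average of $e_j^{-2\sigma}$ given $k$ is at most $Ck$. Lemma 1 and Fatou's lemma then give $\langle\rho^{1+\sigma}\rangle<\infty$.

For the converse we work at real $E$. Decomposing at the first branching, Eqs. (11) and (6) give

$$\langle\mathcal D(g)^s\rangle\ge c\sum_np_*^n\,\mathbb E\|M_n\|^{2s}=\infty.$$

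Restrict to the event that the root has a single infinite child 1, which in turn has a single infinite child 2, with $w_1,w_2\in[1,2]$. Then $g=-1/(V+w_1g_1)$ and $g_1=-1/(V_1+w_2g_2)$.

By the density bound above, $|V_1|\le2$ and $|V_1+w_2g_2|\ge1$ with conditional probability at least $c$. In that case $|g_1|\le1$ and $1/y_1\ge c\,\mathcal D(g_2)$. Next, $|V+w_1\operatorname{Re}g_1|\le y_1$ with conditional probability at least $cy_1$, and then $y\ge c/y_1$. Hence $\langle y^{1+s}\rangle\ge c\langle\mathcal D(g)^s\rangle=\infty$. ∎

## Appendix B: The weight and the source terms

**Proof of Eq. (14).** By Lemma 1, $\tilde\Sigma$ lies in a fixed compact subset of $\mathbb C_+$ with probability at least $c$. Restricting also to $\tilde w\le1/(1+|\zeta|)$ gives the lower bound.

For the upper bound when $|\zeta|\le1$, apply Eq. (10) with $a=2$ to the tilde root, counting $\tilde w$ among its edges. The integrand of Eq. (13) is at most $\operatorname{Im}\zeta\,\operatorname{Im}W/|E/u+W|^2$, so $F(\zeta)\le C\operatorname{Im}\zeta$.

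When $|\zeta|\ge1$, we use that $\tilde w$ has density at most $Cw^{-1/2}$, and that

$$2|\tilde U+w\zeta|^2\ge(|\tilde U|-w|\zeta|)^2+(\operatorname{Im}\tilde U)^2.$$

Integration over $w$ gives $F(\zeta)\le C\operatorname{Im}\zeta\,|\zeta|^{-3/2}\,\tilde{\mathbb E}|\tilde U|^{1/2}$, as required.

**Proof of Eq. (18).** The proof has three steps.

*Step 1: reduction to single vertices.* Let $B$ consist of the root and all vertices of the subtrees of its finite children. Put $\psi_x=\prod_{o<v\le x}(-h_vg_v)$, where $h_v$ is the amplitude joining $v$ to its parent. Iterating Eq. (1) gives

$$V'=\sum_{x\in B}\psi_x^2,\qquad V''=2\sum_{v\in B\setminus o}\psi_v^2\,g_v\Big(\sum_{x\ge v}\frac{\psi_x^2}{\psi_v^2}\Big)^2 .$$

Let $G^v$ be the resolvent of $\mathcal T_v$, and let $v_+$ follow $v$ on the path to $x$. The Schur formula gives $g_v\psi_x^2/\psi_v^2=G^v_{xx}-G^{v_+}_{xx}$, where the last term is absent if $v=x$. Using Hölder's inequality on the sums over $x$, and $|G^v_{xx}|\le1/\eta$,

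$$|V'|^{1+\sigma}\le|B|^\sigma\sum_x|\psi_x|^{2+2\sigma},\qquad |V''|\le4|B|\eta^{\sigma-1}\sum_x|\psi_x|^2\sum_{o<v\le x}|G^v_{xx}|^\sigma .$$

Attach the tilde tree to the root by the edge $\tilde w$, and let $G$ be the resolvent of this enlarged tree. Then $G_{ox}=G_{oo}\psi_x$, and Eq. (15) reads $F/Y\le\tilde{\mathbb E}[\tilde w\tilde y|G_{oo}|^2]$. Let $Y_\infty=\operatorname{Im}\Sigma_\infty\le Y$ be the contribution of the original infinite children. We must estimate

$$\tilde w\tilde y|G_{ox}|^2\big(|\psi_x|^2/Y_\infty\big)^\sigma\qquad\text{and}\qquad \tilde w\tilde y|G_{ox}|^2|G^v_{xx}|^\sigma .\tag{B1}$$

Only the first occurs for $x=o$. In that case, Eq. (10) at the root with $a=1-\sigma$ bounds its average over $u$ by $Ck^2(e_j^2y_j)^{-\sigma}$, where $j$ is the first infinite child. The total contribution is bounded by Lemma 1, as in Appendix A.

*Step 2: averaging at $x\neq o$.* Write the amplitudes at $x$ as $\sqrt u\,e_j$. Let $x^-$ be the parent of $x$, let $G^{(x)}$ be the resolvent with $x$ deleted, and put $b=e_{x^-}G^{(x)}_{ox^-}$. The Schur formula gives

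$$G_{ox}=\frac{\sqrt u\,b}{z+uW},\qquad \psi_x=\frac{\sqrt u\,(W-W_0)}{b\,(z+uW_0)},\qquad G^v_{xx}=-\frac1{z+uW_v}.$$

Here $W_0=W-b^2/G^{(x)}_{oo}$ is the value of $W$ when $o$ is also deleted. The quantities $b,W,W_0,W_v$ do not depend on $u$, and the last three have nonnegative imaginary parts. The Ward identity gives $\operatorname{Im}W\ge|b|^2(\tilde w\tilde y+Y_\infty)$.

With $\Gamma_x=|b|^2Y_\infty$ and $\lambda=E/u$, the two expressions in (B1) are therefore at most

$$u^{-1-\sigma}\frac{\operatorname{Im}W}{|\lambda+W|^2}\,\Gamma_x^{-\sigma}\Big|\frac{W-W_0}{\lambda+W_0}\Big|^{2\sigma}\qquad\text{and}\qquad u^{-1-\sigma}\frac{\operatorname{Im}W}{|\lambda+W|^2}\,|\lambda+W_v|^{-\sigma}.$$

For $0<r<1$ and $\operatorname{Im}W_1\ge0$, the function $|\lambda+W_1|^{-r}$ is bounded by a constant times $\operatorname{Re}[i/(\lambda+W_1)]^r$, which is positive and harmonic in $\mathbb C_+$. Poisson's formula gives

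$$\int\frac{\operatorname{Im}W}{|\lambda+W|^2}\,|\lambda+W_1|^{-r}\,d\lambda\le C_r|W_1-\overline W|^{-r}.$$

Also $|W_1-\overline W|\ge\max\{|W_1-W|,\operatorname{Im}W\}$. By Eq. (10) with $a=1-\sigma$, both expressions in (B1) have average over $u$ at most $Ck^2\Gamma_x^{-\sigma}$.

The degree and the depth of $x$ are at most $|B|$. It thus remains to show that

$$\Big\langle\tilde{\mathbb E}\sum_{x\in B\setminus o}|B|^4\,\Gamma_x^{-\sigma}\Big\rangle\le C .\tag{B2}$$

*Step 3: summing over $x$.* Let the path from $o$ to $x$ have amplitudes $h_1,\dots,h_n$. Multiplying the recursions along it shows that $|h_nG^{(x)}_{ox^-}|^{-1}$ is the modulus of the $(2,2)$ entry of $A(h_1,U_0)M_{n-1}$. Here $U_0$ is $z$ plus the self-energy of all other children of the root, including the tilde tree. Since $h_n^2=ue_{x^-}^2$,

$$\Gamma_x^{-1}\le u\,\Xi_x,\qquad \Xi_x=\|A(h_1,U_0)\|^2\,\|M_{n-1}\|^2/Y_\infty .$$

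Choose $\sigma<\sigma'<s(E_0)$. For the first infinite child $j$,

$$\frac{\|A(h_1,U_0)\|^2}{Y_\infty}\le2\big(h_1^2+h_1^{-2}\big)\,\frac{1+w_j^2+|U_0-w_jg_j|^2}{w_j}\;\mathcal D(g_j).$$

After the Mecke formula is applied along the path, the three factors on the right and $M_{n-1}$ are independent. Each of the three has a bounded moment of order $\sigma'$, by Sec. IV A and Lemma 1. Hence

$$\Big\langle\tilde{\mathbb E}\sum_x\Xi_x^{\sigma'}\Big\rangle\le C\sum_{n\ge1}p_*^n\,\mathbb E\|M_{n-1}\|^{2\sigma'}\le C.$$

Finally, $u$ is at most the sum of the squared amplitudes in $B$. This sum and $|B|$ have moments of all orders, so Hölder's inequality gives Eq. (B2). ∎

## Appendix C: The extended phase at large degree

We prove Proposition 2 by the continuity argument familiar from local semicircle laws [22]. Let $I\subset(-2,2)$ be a compact interval, and let $z\in I+i(0,1]$. Let $m_0(z)$ be the root of $m_0^2+zm_0+1=0$ in $\mathbb C_+$. It satisfies $|m_0|\le1$ and $\operatorname{Im}m_0\ge c_0$, for some $c_0\in(0,1]$ depending only on $I$. The function

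$$\epsilon(z)=\mathbb E\min\{1,|g-m_0|\}$$

is continuous in $z$.

We claim that $\epsilon(z)=o(1)$ as $p\to\infty$, uniformly over the points where $\epsilon(z)\le c_0/4$ or $\eta=1$.

Put $L=8/c_0$. If $\epsilon(z)\le c_0/4$, the children with $y_j\ge c_0/2$ form a Poisson family of mean at least $p/2$. Their weights sum to at least $1/4$ with probability $1-e^{-cp}$. So $Y\ge1/L$, and hence $|g|\le L$, with that probability. For $\eta=1$ this is automatic.

It follows that all children satisfy $|g_j|\le L$ with probability at least $1-pe^{-cp}$. The truncated sum $\sum_jw_jg_j\mathbf 1\{|g_j|\le L\}$ has mean $\bar g=\mathbb E[g;|g|\le L]$ and variance at most $3L^2/p$. Therefore $\operatorname{Im}(z+\bar g)\ge1/L-o(1)$, and $g=-1/(z+\bar g)+o(1)$ in probability.

Averaging gives $(\bar g-m_0)(\bar g-1/m_0)=o(1)$. Since $\operatorname{Im}\bar g\ge0$ and $\operatorname{Im}(1/m_0)\le-c_0$, we obtain $\bar g=m_0+o(1)$. The claim follows.

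For large $p$, the claim gives $\epsilon<c_0/8$ at $\eta=1$ and excludes all values in $[c_0/8,c_0/4]$. By continuity, $\epsilon=o(1)$ throughout $I+i(0,1]$. Since $\gamma\to1$, Eq. (3) holds at every nonzero interior point of $I$. ∎
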